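\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\cs}{C^{*}}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill $\Box$ \medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Triviality of $n$-Jordan homomorphisms]{On the triviality of arbitrary
$n$-Jordan homomorphisms of $\cs$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020 Classification: Primary 46L05; Secondary 16W10, 46H40, 47B49}

\begin{abstract}
An $n$-Jordan homomorphism is an additive map $\phi : A \to B$ satisfying
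$\phi(a^n) = \phi(a)^n$. Park and Trout proved that a linear, involutive map
between $\cs$-algebras which preserves all $n$-fold products is a
$*$-homomorphism or a difference of two orthogonal ones. We show that every
$n$-Jordan homomorphism from a $\cs$-algebra into any complex algebra is uniquely
a sum $\sum_{\omega^{n-1}=1} \omega J_\omega$ of mutually orthogonal Jordan
homomorphisms weighted by roots of unity. No unit, involution, continuity, scalar
homogeneity or surjectivity is assumed. If $\phi$ preserves $n$-fold products,
the $J_\omega$ are homomorphisms. The theorem holds on every Banach algebra with
a bounded two-sided approximate identity, and it fails if either ``bounded'' or
``two-sided'' is omitted. We also determine the noncommutative polynomials whose
involutive linear preservers between $\cs$-algebras are automatically continuous.
\end{abstract}

\maketitle

\section{Introduction}

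Fix an integer $n \geq 2$, a ring $A$ and a complex algebra $B$, both associative
and possibly nonunital. An additive map $\phi : A \to B$ is an {\it $n$-Jordan
homomorphism} if
\[
\phi(a^n) = \phi(a)^n \qquad (a \in A),
\]
and an {\it $n$-homomorphism} if $\phi(a_1 \cdots a_n) = \phi(a_1) \cdots
\phi(a_n)$ for all $a_1, \dots, a_n \in A$. When $n = 2$ these are the Jordan
homomorphisms and the homomorphisms. Two maps $J, J' : A \to B$ are {\it
orthogonal} if $J(a)J'(b) = J'(b)J(a) = 0$ for all $a, b$. Write $\Omega$ for the
group of $(n-1)$-th roots of unity. Any mutually orthogonal Jordan homomorphisms
$J_\omega : A \to B$, $\omega \in \Omega$, produce an $n$-Jordan homomorphism
\begin{equation}\label{eqn:trivial}
\phi = \sum_{\omega \in \Omega} \omega J_\omega ,
\end{equation}
and we call the maps of this form {\it trivial}.

Hejazian, Mirzavaziri and Moslehian \cite{HMM} asked whether involutive linear
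$n$-homomorphisms between $\cs$-algebras must be continuous; see also
\cite{BM}. Park and Trout \cite{PT} proved that they are contractive, and deduced
that such a map is a $*$-homomorphism for even $n$ and a difference of two
orthogonal $*$-homomorphisms for odd $n$. The study of $n$-Jordan homomorphisms
goes back to Herstein \cite[Theorem K]{Her}. His argument shows that, when $A$ is
unital, $\phi$ is $\phi(1)$ times a Jordan homomorphism; see An \cite{An} and
El~Azhari \cite{ElA}. Bre\v{s}ar, Martindale and Miers \cite{BMM} dispensed with
the unit for maps {\it onto prime rings} of suitable characteristic. Continuity
and multiplicativity of $n$-Jordan homomorphisms of Banach algebras are studied in
\cite{Gor, ZK}, among other places.

We prove that {\it every $n$-Jordan homomorphism from a $\cs$-algebra into any
complex algebra is trivial}, and that the decomposition (\ref{eqn:trivial}) is
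unique (Theorem \ref{thm:main}). For $n$-homomorphisms the summands are
homomorphisms (Corollary \ref{cor:nhom}). Thus the theorem of Park and Trout has
a form in which products are replaced by powers, linearity by additivity, the
involution is absent, and the target carries no topology. An involution only
serves to remove the nonreal roots of unity and to force continuity (Theorem
\ref{thm:star}). The domain may be any Banach algebra with a bounded approximate
identity, for instance a group algebra $L^1(G)$, or any ring with local units.

The difficulty lies entirely in the nonunital case. If $A$ is unital,
(\ref{eqn:trivial}) comes from Herstein's argument and the spectral idempotents
of $\phi(1)$, as in \cite[Appendix A]{PT}. If $A$ is not, Park and Trout first
prove continuity and then replace $\phi(1)$ by a limit along an approximate unit.
That route is closed to us. The target has no norm, and even homomorphisms from
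$\cs$-algebras into Banach algebras can be discontinuous under the continuum
hypothesis \cite{Dal}. We use instead a local theorem, valid in {\it every} ring:
for some $N$ depending only on $n$, each map $b \mapsto \phi(h^N b h^N)$
decomposes as in (\ref{eqn:trivial}). Its proof turns the linearizations of
$\phi(a^n) = \phi(a)^n$ into polynomial ideals and applies Hilbert's
Nullstellensatz. Analysis enters only through a version of Cohen's factorization
theorem \cite{Coh}.

Section 2 treats the powers of one element, and Section 3 proves the local
theorem. Section 4 contains the main result and the examples that limit it. In
Section 5 we turn to involutive maps and to preservers of other polynomials. A
fact about symmetric polynomials is deferred to Appendix A.

\section{Local Structure: The One-Element Case}

The decomposition (\ref{eqn:trivial}) is a tautology for $n = 2$, so from now on
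$n \geq 3$ and $m = n-1$. Since $B$ is torsion free, polarization shows that an
additive map $\phi$ is an $n$-Jordan homomorphism if and only if
\begin{equation}\label{eqn:polar}
\sum_{\sigma \in S_n} \phi(a_{\sigma(1)} \cdots a_{\sigma(n)}) =
\sum_{\sigma \in S_n} \phi(a_{\sigma(1)}) \cdots \phi(a_{\sigma(n)})
\end{equation}
for all $a_1, \dots, a_n \in A$. Consequently $a \otimes \lambda \mapsto \lambda
\phi(a)$ is a linear $n$-Jordan homomorphism on $A \otimes_\Z \C$. Until Theorem
\ref{thm:local}, we therefore assume that $A$ is a complex algebra and that
$\phi : A \to B$ is a linear $n$-Jordan homomorphism.

As in \cite{BMM}, the starting point is that $\phi(a^n)$ commutes with $\phi(a)$.

\begin{lem}\label{lem:commute}
If $h \in A$ and $i, j \geq n$, then $\phi(h^i)$ and $\phi(h^j)$ commute.
\end{lem}

\Pf Fix $s \geq 2n$ and put $F(i) = [\phi(h^{s-i}), \phi(h^i)]$ for $0 < i < s$.
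Let $i_0, \dots, i_n$ be positive integers with sum $s$, and let $a = \sum_k t_k
h^{i_k}$ with $t_k \in \C$. The coefficient of $t_0 \cdots t_n$ in $[\phi(a^n),
\phi(a)] = 0$ gives
\begin{equation}\label{eqn:cocycle}
F(i_0) + \cdots + F(i_n) = 0.
\end{equation}
For $1 \leq i \leq s-n-1$, compare two tuples $(i+1, 1, \dots)$ and $(i, 2,
\dots)$ with the same remaining entries. This yields $F(i+1) - F(i) = F(2) -
F(1)$. Hence there are $u, v \in B$ with $F(i) = u + iv$ for $1 \leq i \leq s-n$.
Now (\ref{eqn:cocycle}) reads $(n+1)u + sv = 0$, while $F(n) + F(s-n) = 0$ reads
$2u + sv = 0$. So $u = v = 0$, and $F(i) = 0$ for $n \leq i \leq s-n$. \EPf

\begin{dfn}
An element $g \in A$ is {\em split} if there are $z_\omega \in B$, $\omega \in
\Omega$, called its {\em components}, such that $z_\omega z_{\omega'} = 0$ for
$\omega \neq \omega'$ and
\[
\phi(g^i) = \sum_{\omega \in \Omega} \omega z_\omega^i \qquad (i \geq 1).
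\]
\end{dfn}

Every power $g^k$ of a split element is split, and we always take its components
to be $z_\omega^k$. We write $z = \sum_\omega z_\omega$. For $f \in t\C[t]$ we have
\begin{equation}\label{eqn:calculus}
\phi(f(g)) = \sum_\omega \omega f(z_\omega), \qquad
f(z) = \sum_\omega f(z_\omega).
\end{equation}

\begin{prop}\label{prop:split}
For every $h \in A$, the element $h^{2mn}$ is split.
\end{prop}

\Pf The elements $y_i = \phi(h^{ni})$, $i \geq 1$, commute by Lemma
\ref{lem:commute}. So (\ref{eqn:polar}) gives $y_{i_1} \cdots y_{i_n} = y_{i_1 +
\cdots + i_n}$. In particular, for $i \geq n$ and $j \geq 1$,
\begin{equation}\label{eqn:shift}
y_i y_j = y_1 \big(y_1^{n-2} y_{i-n+1} y_j\big) = y_1 y_{i+j-1}.
\end{equation}
For $1 \leq s \leq d$ put $Y(s,d) = y_1^{s-1} y_{d-s+1}$. Then $Y(s+m, d) =
Y(s,d)$ whenever $s + m \leq d$. If $1 \leq s, s' \leq m$ and $d, d' \geq 2m$,
then (\ref{eqn:shift}) shows that
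\[
Y(s,d)\, Y(s',d') = Y(s+s', d+d'),
\]
and here $s + s'$ may be reduced modulo $m$. For $d \geq 2m$ define
\[
p_\omega(d) = \frac1m \sum_{s=1}^m \omega^{-s} Y(s,d).
\]
By orthogonality of characters, $p_\omega(d) p_{\omega'}(d')$ equals
$p_\omega(d+d')$ if $\omega = \omega'$ and is zero otherwise. Also $\sum_\omega
\omega p_\omega(d) = Y(1,d) = y_d$. Take $z_\omega = p_\omega(2m)$. \EPf

\section{Local Structure: The General Case}

We next study $\phi$ on $gAg$ for a split element $g$. If $p = \sum p_{ij} x^i y^j
\in \C[x,y]$, write
\[
p_g(b) = \sum p_{ij}\, g^i b g^j \quad (b \in A), \qquad
p_z(u) = \sum p_{ij}\, z^i u z^j \quad (u \in B),
\]
where zeroth powers are omitted. Put
\[
H(x,y) = \sum_{i=0}^m x^i y^{m-i}, \qquad
S^f(x,y) = H(f(x), f(y)) \quad (f \in t\C[t]).
\]
With $a = f(g)$, the part of $\phi((a+b)^n) = \phi(a+b)^n$ that is linear in $b$ is
\begin{equation}\label{eqn:linear}
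\phi\big(S^f_g(b)\big) = \sum_{i=0}^m \phi(a)^i \phi(b) \phi(a)^{m-i}.
\end{equation}
We shall use repeatedly that some $f \in t\C[t]$ takes the value $1$ at every
point of a given finite subset of $\C \setminus \{0\}$.

\begin{lem}\label{lem:offdiag}
There is an integer $M_1 \geq 1$, depending only on $n$, such that for every split
$g$, every $b \in A$ and all $\omega \neq \omega'$,
\[
z_\omega^{M_1}\, \phi(g^{M_1} b g^{M_1})\, z_{\omega'}^{M_1} = 0.
\]
\end{lem}

\Pf Fix $\omega \neq \omega'$. For $b \in A$, define a linear map $\Theta_b :
\C[x,y,X,Y] \to B$ by
\[
\Theta_b(x^i y^j X^k Y^l) = z_\omega^{k+1}\, \phi(g^i b g^j)\, z_{\omega'}^{l+1}.
\]
The space $\I = \bigcap_{b \in A} \ker \Theta_b$ is an ideal. Indeed, multiplying
a polynomial by $x$ or $y$ replaces $b$ by $gb$ or $bg$, and multiplying it by $X$
or $Y$ multiplies its image by $z_\omega$ on the left or $z_{\omega'}$ on the
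right. By (\ref{eqn:calculus}) and (\ref{eqn:linear}), $\I$ contains the
polynomials
\begin{equation}\label{eqn:gens}
H(f(x), f(y)) - H(\omega f(X), \omega' f(Y)) \qquad (f \in t\C[t]).
\end{equation}
These have no common zero with $xyXY \neq 0$. For at such a point we can choose $f$
equal to $1$ at all four coordinates, and then (\ref{eqn:gens}) has the value
\[
H(1,1) - H(\omega, \omega') = n - \frac{\omega^n - (\omega')^n}{\omega - \omega'}
= n - 1 \neq 0.
\]
By the Nullstellensatz, some $(xyXY)^M$ belongs to the ideal generated by
(\ref{eqn:gens}). The exponent depends only on $n, \omega, \omega'$, and we take
one $M$ for all pairs. Then $M_1 = M+1$ works, since $\Theta_{gbg}((xyXY)^M) = 0$.
\EPf

\begin{lem}\label{lem:module}
There is an integer $M_2 \geq 1$, depending only on $n$, such that for every $h \in
A$ the element $g = h^{M_2}$ is split and, for all $c \in gAg$,
\begin{itemize}
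\item[a.)] $z_\omega \phi(c) z_{\omega'} = 0$ whenever $\omega \neq \omega'$;
\item[b.)] $\phi(p_g(c)) = p_z(\phi(c))$ for every symmetric $p \in \C[x,y]$.
\end{itemize}
\end{lem}

\Pf Start with $g = h^{2mnM_1}$. It is split and satisfies (a), by Proposition
\ref{prop:split} and Lemma \ref{lem:offdiag}. Let $c \in gAg$ and $a = f(g)$ with
$f \in t\C[t]$. For $0 < i < m$, (a) and (\ref{eqn:calculus}) give
\[
\phi(a)^i \phi(c) \phi(a)^{m-i}
= \sum_\omega \omega^m f(z_\omega)^i \phi(c) f(z_\omega)^{m-i}
= f(z)^i \phi(c) f(z)^{m-i}.
\]
The outer expressions also agree for $i = 0$ and $i = m$, because $\phi(a)^m =
f(z)^m$. So (\ref{eqn:linear}) says that the identity in (b) holds for $p = S^f$.

Each operator $p_g$ maps $gAg$ into itself. Hence the polynomials for which the
identity in (b) holds on all of $gAg$ form a unital subalgebra of $\C[x,y]$. By
Lemma \ref{lem:symmetric}, it contains every homogeneous symmetric polynomial of
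degree at least $d$, for some $d \geq 1$ depending only on $n$. It therefore
contains $p(x^d, y^d)$ for every symmetric $p$. Thus $g^d$ satisfies (b), and it
still satisfies (a). \EPf

The second linearization gives information about products.

\begin{lem}\label{lem:quadratic}
There is an integer $M_3 \geq 1$, depending only on $n$, such that if $g$ is as in
Lemma \ref{lem:module}, then for all $\omega \in \Omega$ and $c \in g^{M_3} A
g^{M_3}$,
\[
\omega\, z_\omega \phi(c g^2 c) z_\omega =
z_\omega \phi(c) z_\omega^2 \phi(c) z_\omega .
\]
\end{lem}

\Pf Fix $\omega$. For $P = \sum P_{ijk} x_1^i x_2^j x_3^k \in \C[x_1,x_2,x_3]$ and
$c, c' \in g^2 A g^2$, put
\[
P_g(c,c') = \sum P_{ijk} \big(g^i c g^j c' g^k + g^k c' g^j c g^i\big) \in gAg.
\]
Define $P_z(u,u')$ for $u, u' \in B$ by the same formula with $z$ in place of $g$,
and set
\[
\Delta_{c,c'}(P) = z_\omega \Big( \omega\, \phi\big(P_g(c,c')\big) -
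P_z\big(\phi(c), \phi(c')\big) \Big) z_\omega .
\]
Let $\I$ be the space of all $P$ such that $\Delta_{c,c'}(P) = 0$ for all $c, c'
\in g^2Ag^2$. Lemma \ref{lem:module}(b), with $p = x+y$, gives
\[
\begin{aligned}
\Delta_{c,c'}((x_1+x_2)P) &= \Delta_{gc+cg,\,c'}(P), \\
\Delta_{c,c'}((x_2+x_3)P) &= \Delta_{c,\,gc'+c'g}(P), \\
\Delta_{c,c'}((x_1+x_3)P) &= z \Delta_{c,c'}(P) + \Delta_{c,c'}(P) z.
\end{aligned}
\]
These three linear forms generate $\C[x_1,x_2,x_3]$, so $\I$ is an ideal.

We claim that $\I$ contains
\[
T^f = \sum_{i+j+k = n-2} f(x_1)^i f(x_2)^j f(x_3)^k \qquad (f \in t\C[t]).
\]
Let $a = f(g)$, $u = \phi(c)$ and $u' = \phi(c')$. The part of $\phi((a+c+c')^n) =
\phi(a+c+c')^n$ that is bilinear in $(c,c')$ is
\begin{equation}\label{eqn:bilinear}
\phi\big(T^f_g(c,c')\big) = \sum_{i+j+k=n-2} \big(\phi(a)^i u \phi(a)^j u'
\phi(a)^k + \phi(a)^k u' \phi(a)^j u \phi(a)^i\big).
\end{equation}
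For $\eta \in \Omega$, let $B_\eta$ be the algebra generated by $z_\eta$ and
$z_\eta B z_\eta$. Distinct $B_\eta$ annihilate each other. Writing $c = g c_0 g$
with $c_0 \in gAg$, we get from Lemma \ref{lem:module} that
\[
u = z \phi(c_0) z = \sum_\eta z_\eta \phi(c_0) z_\eta .
\]
Thus $u$, $u'$, $\phi(a)$ and $f(z)$ all belong to the algebra $\sum_\eta B_\eta$.
By (\ref{eqn:calculus}), $\phi(a) - \omega f(z)$ belongs to its ideal $\sum_{\eta
\neq \omega} B_\eta$, which $z_\omega$ annihilates. After multiplying
(\ref{eqn:bilinear}) by $z_\omega$ on both sides, we may therefore replace
$\phi(a)$ by $\omega f(z)$. Since $\omega^{n-2} = \omega^{-1}$, the claim follows.

The $T^f$ have no common zero other than the origin. Indeed, if $f$ equals $1$ at
the nonzero coordinates of a nonzero point, then $T^f$ is a positive integer
there. By the Nullstellensatz, $x_2^M \in \I$ for some $M$ depending only on $n$.
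Hence $P = x_1^M x_2^{2M+2} x_3^M \in \I$.

Put $M_3 = M+2$, and let $c = g^M c_1 g^M$ with $c_1 \in g^2Ag^2$. Lemma
\ref{lem:module}(b) gives $\phi(c) = z^M \phi(c_1) z^M$, so the equation
$\Delta_{c_1,c_1}(P) = 0$ becomes
\[
\omega\, z_\omega \phi(cg^2c) z_\omega = z_\omega \phi(c) z^2 \phi(c) z_\omega .
\]
Finally, $z_\omega \phi(c) z^2 = z_\omega \phi(c) z_\omega^2$ by Lemma
\ref{lem:module}(a). \EPf

\begin{thm}[Local Decomposition]\label{thm:local}
There is an integer $N \geq 1$, depending only on $n$, with the following
property. Let $A$ be any ring, $B$ any complex algebra, $\phi : A \to B$ an
$n$-Jordan homomorphism and $h \in A$. Then there are mutually orthogonal additive
maps $K_\omega : A \to B$, $\omega \in \Omega$, such that for all $b \in A$,
\[
\phi(h^N b h^N) = \sum_{\omega} \omega K_\omega(b), \qquad
K_\omega(b h^{2N} b) = K_\omega(b)^2.
\]
\end{thm}

\Pf We may pass to $A \otimes_\Z \C$ and afterwards compose with $b \mapsto b
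\otimes 1$, so the preceding lemmas apply. Let $g = h^{M_2}$ and $N = M_2(M_3+1)$.
For $b \in A$, write $c = g^{M_3} b g^{M_3}$ and define
\[
K_\omega(b) = \omega^{-1} z_\omega \phi(c) z_\omega .
\]
These maps are additive and mutually orthogonal. By Lemma \ref{lem:module},
\[
\sum_\omega \omega K_\omega(b) = z \phi(c) z = \phi(gcg) = \phi(h^N b h^N).
\]
By Lemma \ref{lem:quadratic},
\[
K_\omega(b h^{2N} b) = \omega^{-1} z_\omega \phi(cg^2c) z_\omega
= \omega^{-2} z_\omega \phi(c) z_\omega^2 \phi(c) z_\omega = K_\omega(b)^2,
\]
as required. \EPf

\section{Triviality of $n$-Jordan Homomorphisms of $\cs$-algebras}

To make Theorem \ref{thm:local} global, we need to write elements in the form
$h^N b h^N$ in a way that respects sums and products.

\begin{dfn}
A ring $A$ has the {\em sandwich property} if, for every finite set $F \subset A$
and every $N \geq 1$, there are an element $h \in A$, a subring $D \supset F$ and
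an additive map $\theta : D \to A$ such that
\[
a = h^N \theta(a) h^N, \qquad \theta(ab) = \theta(a) h^{2N} \theta(b)
\qquad (a, b \in D).
\]
\end{dfn}

Suppose that $A$ has {\it local units}, meaning that for each finite $F$ some $h$
satisfies $ha = ah = a$ for all $a \in F$. Then $A$ has the sandwich property:
take $D = \{a : ha = ah = a\}$ and $\theta(a) = a$. The next lemma is a variant of
Cohen's theorem \cite{Coh} and of the power factorization of Allan and Sinclair
\cite{AS}, and the proof uses their method.

\begin{lem}\label{lem:cohen}
Every real or complex Banach algebra with a bounded two-sided approximate identity
has the sandwich property. In particular, every $\cs$-algebra does.
\end{lem}

\Pf Let $\{e_\lambda\}$ be an approximate identity bounded by $C$, and fix $0 <
\gamma < 1/(C+1)$. In the algebra obtained by adjoining a unit to $A$, the
elements $v_\lambda = 1 - \gamma(1 - e_\lambda)$ are invertible, with uniformly
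bounded inverses. For $x \in A$ we have $v_\lambda^{\pm1} x \to x$ and $x
v_\lambda^{\pm1} \to x$.

We construct invertible elements $u_k = (1-\gamma)^k + h_k$ with $h_k \in A$,
starting from $u_0 = 1$. Suppose $u_k$ is given. Since $A$ is an ideal in the
unitization and all factors are uniformly bounded,
\[
h_k v_\lambda \to h_k, \qquad
(u_k v_\lambda)^{-N} a (u_k v_\lambda)^{-N} \to u_k^{-N} a u_k^{-N} \quad (a \in F).
\]
Choose $\lambda$ so that each of these finitely many nets is within $2^{-k}$ of
its limit, and put $u_{k+1} = u_k v_\lambda$. This element has the required form,
and $\|u_{k+1} - u_k\| \leq (1-\gamma)^k + 2^{-k}$. Hence $u_k$ converges to some
$h \in A$.

Let $D$ be the set of $a \in A$ for which $\theta(a) = \lim_k u_k^{-N} a u_k^{-N}$
exists. It is a linear subspace containing $F$, the map $\theta$ is linear, and $a
= h^N \theta(a) h^N$ on $D$. For $a, b \in D$,
\[
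u_k^{-N} ab\, u_k^{-N} = (u_k^{-N} a u_k^{-N})\, u_k^{2N}\, (u_k^{-N} b u_k^{-N})
\to \theta(a) h^{2N} \theta(b),
\]
so $ab \in D$ and $\theta(ab)$ has the stated value. \EPf

Recall that a Jordan homomorphism $J$ into a complex algebra satisfies $J(a^i) =
J(a)^i$ and $J(aba) = J(a)J(b)J(a)$.

\begin{thm}\label{thm:main}
Let $A$ be a $\cs$-algebra, a Banach algebra with a bounded two-sided approximate
identity, or any other ring with the sandwich property. Let $B$ be any complex
algebra. An additive map $\phi : A \to B$ satisfies $\phi(a^n) = \phi(a)^n$ for all
$a \in A$ if and only if
\[
\phi = \sum_{\omega^{n-1} = 1} \omega J_\omega
\]
for some mutually orthogonal Jordan homomorphisms $J_\omega : A \to B$. The
$J_\omega$ are unique and take values in the subalgebra generated by $\phi(A)$.
They are linear if $\phi$ is linear.
\end{thm}

\Pf Sufficiency follows from $\omega^n = \omega$. Conversely, let $\phi$ be an
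$n$-Jordan homomorphism. Given a finite set $F$, choose $h$, $D$, $\theta$ for the
integer $N$ of Theorem \ref{thm:local}. The maps $K_\omega \circ \theta$ are
mutually orthogonal Jordan homomorphisms on $D$, and $\phi|_D = \sum_\omega \omega
K_\omega \circ \theta$. So {\it every finite subset of $A$ lies in a subring on
which $\phi$ is trivial}.

To patch these decompositions, define for $h, b \in A$ and $0 \leq k < m$
\[
E_k(h,b) = \phi(h)^k \phi(h^{n-k}) \phi(b) \phi(h^n).
\]
Suppose that $\phi = \sum_\omega \omega J^D_\omega$ is any decomposition of the
form (\ref{eqn:trivial}) on a subring $D$ containing $h$ and $b$. Then
\begin{equation}\label{eqn:Ek}
E_k(h,b) = \sum_\omega \omega^{k+3} J^D_\omega(h)^n J^D_\omega(b) J^D_\omega(h)^n
= \sum_\omega \omega^{k+3} J^D_\omega(h^n b h^n),
\end{equation}
and therefore
\begin{equation}\label{eqn:formula}
J^D_\omega(h^n b h^n) = \frac1m \sum_{k=0}^{m-1} \omega^{-k-3} E_k(h,b).
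\end{equation}
For each $a \in A$, choose a factorization $a = h_a^n b_a h_a^n$. Define
$J_\omega(a)$ to be the right side of (\ref{eqn:formula}) at $(h_a, b_a)$.

Given $a, a' \in A$, take a subring $D$ on which $\phi$ is trivial and which
contains $h_x$ and $b_x$ for each $x \in \{a, a', a+a', a^2\}$. By
(\ref{eqn:formula}), $J_\omega(x) = J^D_\omega(x)$ for these four elements. Hence
\[
J_\omega(a+a') = J_\omega(a) + J_\omega(a'), \qquad
J_\omega(a^2) = J_\omega(a)^2, \qquad
\phi(a) = \sum_\omega \omega J_\omega(a),
\]
and $J_\omega(a) J_{\omega'}(a') = 0$ for $\omega \neq \omega'$. This proves
existence. The remaining assertions follow from (\ref{eqn:formula}) with $D = A$,
since $E_k(h,b)$ is linear in $b$ when $\phi$ is linear. \EPf

\begin{cor}\label{cor:nhom}
With $A$ and $B$ as in Theorem \ref{thm:main}, an additive map $\phi : A \to B$ is
an $n$-homomorphism if and only if $\phi = \sum_\omega \omega J_\omega$ for
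mutually orthogonal homomorphisms $J_\omega$.
\end{cor}

\Pf Only necessity needs proof. Let $J_\omega$ be given by Theorem \ref{thm:main},
and put $\phi_s = \sum_\omega \omega^s J_\omega$ for $s \in \Z/m\Z$. Given $a, a'
\in A$, write $a = h^n b h^n$ and $a' = h^n b' h^n$ with the same $h$.

By (\ref{eqn:Ek}), $\phi_0(a')$ is a product of values of $\phi$. The number of
factors is a multiple of $m$, and their arguments multiply to $a'$. Hence
$\phi(x)\phi_0(a') = \phi(xa')$ for all $x \in A$. Also, if $y = y_1 \cdots y_m$,
then
\[
\phi(x)\phi(yx') = \phi(x)\phi(y_1) \cdots \phi(y_m)\phi(x') = \phi(xy)\phi(x').
\]
Applying this with $y = h^{2n}b'$, we find
\[
\phi(b)\phi(h^n)\phi_0(a') = \phi(b)\phi(h^{2n}b'h^n) = \phi(bh^{2n}b')\phi(h^n).
\]
Thus $E_k(h,b)\phi_0(a') = E_k(h, bh^{2n}b')$ for every $k$. By (\ref{eqn:Ek}) this
says that $\phi_s(a)\phi_0(a') = \phi_s(aa')$, that is,
\[
\sum_\omega \omega^s J_\omega(a)J_\omega(a') = \sum_\omega \omega^s J_\omega(aa')
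\]
for every $s$. Therefore each $J_\omega$ is multiplicative. \EPf

\begin{rmk}
Let $A$ be a $\cs$-algebra and let $\phi$ be linear. It is then enough to assume
$\phi(a^n) = \phi(a)^n$ for positive $a$. Indeed, this gives (\ref{eqn:polar}) for
positive $a_i$, and positive elements span $A$. Moreover, for $a \geq 0$,
\[
J_\omega(a) = \frac1m \sum_{s=1}^m \omega^{-s} \phi(a^{1/s})^s .
\]
So if $B$ is normed, $\phi$ is bounded exactly when all the $J_\omega$ are.
\end{rmk}

Neither condition on the approximate identity can be omitted from Theorem
\ref{thm:main}, for any $n \geq 3$.

\begin{ex}[One-sided identities]
The right ideal $R = \C e_{11} + \C e_{12}$ of $M_2(\C)$ has the left identity
$e_{11}$, and $a = \alpha e_{11} + \beta e_{12}$ satisfies $a^n = \alpha^m a$. Fix
$\omega \in \Omega \setminus \{1\}$ and put
\[
\phi(a) = \begin{pmatrix} \alpha & \beta \\ 0 & \omega\alpha \end{pmatrix}.
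\]
Since $H(1,\omega) = 1$, we have $\phi(a)^n = \alpha^m \phi(a) = \phi(a^n)$. Every
trivial map satisfies
\begin{equation}\label{eqn:test}
\phi(a)^m \phi(b) + \phi(b)\phi(a)^m = \phi(a^m b + b a^m).
\end{equation}
For $a = e_{11}$ and $b = e_{12}$, the two sides here are $2e_{12}$ and $e_{12}$.
So $\phi$ is not trivial.

The failure is not caused by a radical in the target. For $n = 3$, put instead
\[
\phi(a) = \begin{pmatrix} \alpha & \beta & \sqrt2\,\beta \\ \beta & 0 & \beta \\
-\sqrt2\,\beta & \beta & -\alpha \end{pmatrix},
\]
a pencil with property L in the sense of Motzkin and Taussky \cite{MT}. Its
characteristic polynomial is $t^3 - \alpha^2 t$, so $\phi(a)^3 = \phi(a^3)$. The
range generates $M_3(\C)$, and (\ref{eqn:test}) fails in the $(1,3)$ entry for $a =
e_{11}$, $b = e_{12}$.
\end{ex}

\begin{ex}[Unbounded approximate identities]
Let $A = \ell^1$ with pointwise multiplication. It has a two-sided approximate
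identity, but all products lie in the proper subspace $\ell^{1/2}$. Choose a linear
functional $\mu$ vanishing on $\ell^{1/2}$ and an element $a$ with $\mu(a) = 1$.
Then $\phi(x) = \mu(x)t$ is an $n$-homomorphism into $B = t\C[t]/(t^n)$. Suppose
that it is trivial. Then some $u = J_\eta(a)$ has a nonzero coefficient of $t$. The
other $J_\omega(a)$ annihilate $u$, so they are multiples of $t^{n-1}$ and have
square zero. This gives $0 = \phi(a^2) = \eta u^2 \neq 0$, a contradiction.
\end{ex}

We have not characterized the rings on which all $n$-Jordan homomorphisms are
trivial; the sandwich property is only shown to be sufficient. For the separate
problem of expressing Jordan homomorphisms through homomorphisms and
antihomomorphisms, see \cite{BZ}.

\section{Automatic Continuity: The Involutive Case}

We now obtain continuity from the structure theorem, reversing the order of
\cite{PT}. One argument covers both parities of $n$. For complex-linear maps,
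continuity questions of this kind have been considered before \cite{PT, Gor, ZK},
and we claim no priority for that part of the statement.

\begin{thm}\label{thm:star}
Let $\phi : A \to B$ be an additive map between $\cs$-algebras such that
$\phi(a^*) = \phi(a)^*$ and $\phi(a^n) = \phi(a)^n$ for all $a$. Then $\phi$ is
real-linear and contractive. If $n$ is even, $\phi$ is a Jordan $*$-homomorphism.
If $n$ is odd, it is the difference $J_1 - J_{-1}$ of two orthogonal Jordan
$*$-homomorphisms. These Jordan homomorphisms are complex-linear if $\phi$ is, and
they are multiplicative if $\phi$ is an $n$-homomorphism.
\end{thm}

\Pf Write $\phi = \sum_\omega \omega J_\omega$. Then $\phi(a) = \phi(a^*)^* =
\sum_\omega \bar\omega J_\omega(a^*)^*$ is a second decomposition of the same kind.
By uniqueness, $J_\omega(a)^* = J_{\bar\omega}(a^*)$. If $\omega$ is not real,
orthogonality gives $J_\omega(a)^* J_\omega(a) = 0$, so $J_\omega = 0$. The real
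elements of $\Omega$ are $1$ and, for odd $n$ only, $-1$. The corresponding
$J_\omega$ are involutive. The last sentence of the theorem follows from Theorem
\ref{thm:main} and Corollary \ref{cor:nhom}.

It remains to give the standard argument that an additive Jordan $*$-homomorphism
$J$ is contractive. It is positive, because positive elements are squares of
self-adjoint ones. If there were $a_k \geq 0$ with $\|a_k\| \leq 1$ and $\|J(a_k)\|
\geq 4^k$, then $a = \sum_k 2^{-k}a_k$ would satisfy $\|J(a)\| \geq 2^k$ for all
$k$. So $J$ is bounded on the positive part of the unit ball. For $x = x^*$, the
element $J(ix)$ is skew-adjoint with square $-J(x)^2$, whence $\|J(ix)\| =
\|J(x)\|$. Thus $J$ is bounded on the unit ball, and so it is continuous and
real-linear. Now
\[
\|J(a)\|^3 = \|J(a)J(a)^*J(a)\| = \|J(aa^*a)\| \leq \|J\|\,\|a\|^3
\]
gives $\|J\| \leq 1$. Finally, for odd $n$, orthogonality yields $\|\phi(a)\| =
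\max \|J_{\pm1}(a)\| \leq \|a\|$. \EPf

For linear $n$-homomorphisms this is the theorem of Park and Trout. We close by
replacing $x_1 \cdots x_n$ with an arbitrary polynomial. Let $q$ be a complex
polynomial without constant term in noncommuting variables $x_1, \dots, x_r$, and
let $\bar q$ be the polynomial obtained by letting the variables commute. A linear
map $\phi$ {\it preserves} $q$ if
\[
\phi(q(a_1, \dots, a_r)) = q(\phi(a_1), \dots, \phi(a_r))
\]
for all $a_1, \dots, a_r$. Bijections of prime rings preserving a multilinear
polynomial were studied by Beidar and Fong \cite{BF}.

\begin{cor}
The following are equivalent:
\begin{itemize}
\item[a.)] $\bar q$ has degree at least $2$.
\item[b.)] Every linear map from a $\cs$-algebra to a complex algebra that
preserves $q$ is a finite sum of mutually orthogonal linear Jordan homomorphisms
multiplied by roots of unity.
\item[c.)] Every involutive linear map between $\cs$-algebras that preserves $q$
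is continuous.
\end{itemize}
When these hold, each map in {\rm (c)} is a difference of two orthogonal Jordan
$*$-homomorphisms, and is contractive.
\end{cor}

\Pf Assume (a). Choose $k \geq 2$ and $\lambda \in \C^r$ such that the homogeneous
part of $\bar q$ of degree $k$ does not vanish at $\lambda$. Substitute $a_i =
t\lambda_i a$ and compare coefficients of $t^k$. This gives $\phi(a^k) =
\phi(a)^k$. If $k = 2$, the same identity holds with exponent $3$. Theorems
\ref{thm:main} and \ref{thm:star} now give (b), (c) and the last assertion.

If (a) fails, every linear map between commutative algebras preserves $q$. Then
multiplication by $2$ on $\C$ violates (b), and an unbounded involutive linear
functional on $c_0$ violates (c). \EPf

\appendix
\section{On Symmetric Polynomials}

Here we prove the fact used in Lemma \ref{lem:module}. Recall that $m = n-1 \geq 2$
and $S^f = \sum_{i=0}^m f(x)^i f(y)^{m-i}$.

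\begin{lem}\label{lem:symmetric}
The subalgebra of $\C[x,y]$ generated by the $S^f$, $f \in t\C[t]$, contains every
homogeneous symmetric polynomial of sufficiently large degree.
\end{lem}

\Pf Let $\Lambda = \C[x+y, xy]$ be the algebra of symmetric polynomials, and let
$W$ be the linear span of the $S^f$. Put $\ell_\tau(f) = \tau f(x) + (1-\tau)f(y)$.
Then $S^f = n \int_0^1 \ell_\tau(f)^m \, d\tau$, so by polarization
\[
I(f_1, \dots, f_m) = \int_0^1 \ell_\tau(f_1) \cdots \ell_\tau(f_m)\, d\tau \in W
\qquad (f_1, \dots, f_m \in t\C[t]).
\]
For $i, j \geq 1$, direct expansion gives
\begin{multline*}
\ell_\tau(t^{i+2})\ell_\tau(t^j) - 2\ell_\tau(t^{i+1})\ell_\tau(t^{j+1}) +
\ell_\tau(t^i)\ell_\tau(t^{j+2}) \\
= \tau(1-\tau)(x-y)^2 (x^iy^j + x^jy^i).
\end{multline*}
Multiply by $\ell_\tau(f)^{m-2}$ and integrate. The polynomials $x^iy^j + x^jy^i$
with $i, j \geq 1$ span $xy\Lambda$, so $W$ contains $xy(x-y)^2 \mathfrak a$, where
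$\mathfrak a$ is the ideal of $\Lambda$ generated by the polynomials
\[
Q^f = \int_0^1 \tau(1-\tau)\, \ell_\tau(f)^{m-2}\, d\tau \qquad (f \in t\C[t]).
\]
At a point $(x,y) \neq (0,0)$, choose $f$ equal to $1$ at the nonzero coordinates.
Then $\ell_\tau(f)$ is $1$, $\tau$ or $1-\tau$, so $Q^f(x,y) > 0$. By the
Nullstellensatz in $\Lambda$, the ideal $\mathfrak a$ contains powers of $x+y$ and
of $xy$. It therefore contains all homogeneous elements of $\Lambda$ of large
degree.

A homogeneous symmetric polynomial vanishing at $(1,0)$ and $(1,1)$ is divisible by
$xy$ and by $x-y$, and hence, by symmetry, by $xy(x-y)^2$. So $W$ contains every
such polynomial of large degree $d$. It remains to find two homogeneous elements of
degree $d$ in our subalgebra whose pairs of values at $(1,0)$ and $(1,1)$ are
linearly independent. The polynomial $P_d = n I(t, \dots, t, t^{d-m+1})$ has the
values $(1, n)$. For $d \geq 2m$, the product $P_m P_{d-m}$ has the values $(1,
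n^2)$. \EPf

\begin{thebibliography}{99}

\bibitem{AS} G. R. Allan and A. M. Sinclair, {\it Power factorization in Banach
algebras with a bounded approximate identity}, Studia Math. {\bf 56} (1976),
31--38.

\bibitem{An} G. An, {\it Characterizations of $n$-Jordan homomorphisms}, Linear
Multilinear Algebra {\bf 66} (2018), 671--680.

\bibitem{BF} K. I. Beidar and Y. Fong, {\it On additive isomorphisms of prime
rings preserving polynomials}, J. Algebra {\bf 217} (1999), 650--667.

\bibitem{BM} J. Bra\v{c}i\v{c} and M. S. Moslehian, {\it On automatic continuity
of $3$-homomorphisms on Banach algebras}, Bull. Malays. Math. Sci. Soc. (2)
{\bf 30} (2007), 195--200.

\bibitem{BMM} M. Bre\v{s}ar, W. S. Martindale 3rd and C. R. Miers, {\it Maps
preserving $n$th powers}, Comm. Algebra {\bf 26} (1998), 117--138.

\bibitem{BZ} M. Bre\v{s}ar and E. Zelmanov, {\it Jordan homomorphisms: a survey},
arXiv:2510.16876.

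\bibitem{Coh} P. J. Cohen, {\it Factorization in group algebras}, Duke Math. J.
{\bf 26} (1959), 199--205.

\bibitem{Dal} H. G. Dales, {\it Banach Algebras and Automatic Continuity}, Oxford
University Press, 2000.

\bibitem{ElA} M. El Azhari, {\it A note on $n$-Jordan homomorphisms},
arXiv:2604.17544.

\bibitem{Gor} M. Eshaghi Gordji, {\it $n$-Jordan homomorphisms}, Bull. Aust. Math.
Soc. {\bf 80} (2009), 159--164.

\bibitem{HMM} S. Hejazian, M. Mirzavaziri and M. S. Moslehian, {\it
$n$-homomorphisms}, Bull. Iranian Math. Soc. {\bf 31} (2005), 13--23.

\bibitem{Her} I. N. Herstein, {\it Jordan homomorphisms}, Trans. Amer. Math. Soc.
{\bf 81} (1956), 331--341.

\bibitem{MT} T. S. Motzkin and O. Taussky, {\it Pairs of matrices with property
L}, Trans. Amer. Math. Soc. {\bf 73} (1952), 108--114.

\bibitem{PT} E. Park and J. Trout, {\it On the nonexistence of nontrivial
involutive $n$-homomorphisms of $\cs$-algebras}, Trans. Amer. Math. Soc. {\bf 361}
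(2009), 1949--1961.

\bibitem{ZK} A. Zivari-Kazempour, {\it Automatic continuity of $n$-Jordan
homomorphisms on Banach algebras}, Commun. Korean Math. Soc. {\bf 33} (2018),
165--170.

\end{thebibliography}

\end{document}
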